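\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{target}{Theorem}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\BR}{{\bf R}}
\newcommand{\BC}{{\bf C}}
\newcommand{\BH}{{\bf H}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\liep}{{\mathfrak p}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\lies}{{\mathfrak s}}
\newcommand{\algsl}{{\mathfrak{sl}}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Flatness near higher order fixed points]{Flatness near higher order fixed points of parabolic geometries}
\author{Claude}
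\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \v Cap and Melnick on higher
order fixed points of almost-Grassmannian structures of type $(2,n)$,
in the stronger form due to Melnick and Neusser. The proof solves an
ordinary differential equation for the full Cartan curvature along the
curves determined by an $\algsl_2$--triple, and it needs neither
harmonic curvature nor holonomy paths. It works for every parabolic
geometry with simple model algebra when the isotropy lies in the top
graded component. We also recover the theorems of \v Cap and Melnick on
almost quaternionic, parabolic contact, and CR structures, and we extend
the last to null isotropy.
\end{abstract}
\maketitle

\section{Introduction}

A Killing field of a connected Riemannian manifold is zero as soon as its
one--jet vanishes at a point. Projective and conformal structures can have
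nonzero infinitesimal automorphisms with this property, but only at the
cost of being flat on an open set. This was shown by Nagano and Ochiai
\cite{NO} in the projective case, and by Frances \cite{F12} and
Frances--Melnick \cite{FM} in the conformal case.

\v Cap and Melnick \cite{CM} carried the problem over to parabolic
geometries. They follow the flow for a long time along special curves
through the fixed point, record its holonomy, and compare this with the
eigenvalues of a semisimple element on each component of the harmonic
curvature. Their principal application, to almost-Grassmannian structures
of type $(2,n)$, requires separate calculations for the two possible ranks
of the isotropy. In rank one it gives flatness only for torsion--free
structures.

Melnick and Neusser \cite{MN} removed that restriction. They show that the
harmonic curvature is polynomial along the special curves, and then that it
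vanishes there, by a study of $\algsl_2$--triples in $|1|$--graded simple Lie
algebras. They deduce flatness on an open set when the higher order fixed
point is smoothly isolated, and when the strongly fixed set is maximal.
Kruglikov and The \cite{KT18} proved that, for any regular normal parabolic
geometry with simple model algebra, the harmonic curvature is zero wherever
a nonzero symmetry has vanishing one--jet. They also obtained flatness
results for several classes, including torsion--free geometries. Erickson
\cite{E} has treated isolated higher order fixed points by means of
developments, without assuming normality or regularity, and with global
conclusions.

The present article takes a shorter route. The full curvature takes values
in a representation of the whole Lie algebra $\lieg$, so the
$\algsl_2$--triple acts on it. Invariance of the curvature along a special
curve then becomes the equation $r^2F'=-Z\cdot F$ with $Z$ nilpotent, whose
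bounded solutions are constant. Combined with the fact that curvature is a
horizontal form, this replaces the analysis of the curvature modules.

\subsection{Background}

The standard facts recalled here can be found in \cite{CS}, sections 1.5
and 3.1. All objects are smooth, and $M$ is connected.

\subsubsection{Parabolic geometries}

Let $G$ be a Lie group whose Lie algebra
$\lieg=\lieg_{-k}\oplus\dots\oplus\lieg_k$ is real, \emph{simple}, and
$|k|$--graded. Write $\lieg_-$, $\liep$, and $\liep_+$ for the sums of the
components of negative, nonnegative, and positive degree, and let $P<G$ be a
parabolic subgroup with Lie algebra $\liep$. The centralizer of $Y\in\lieg$
is denoted $C_\lieg(Y)$.

Let $(\pi:B\to M,\om)$ be a Cartan geometry of type $(\lieg,P)$. For
$Y\in\lieg$, let $\tilde Y=\om^{-1}(Y)$, let $\psi^r_Y$ be the local flow of
$\tilde Y$, and put $\exp(b,Y)=\psi^1_Y(b)$. The map
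$Y\mapsto\pi\exp(b,Y)$, on a neighborhood of $0$ in $\lieg_-$, gives the
\emph{normal coordinates} determined by $b$. We regard the curvature as the
function
$$
\ka:B\to\Lambda^2\lieg^*\otimes\lieg,\qquad
\ka_b(Y,Y')=d\om_b(\tilde Y,\tilde Y')+[Y,Y'].
$$
Its target is a representation of $G$, and we write the actions of $G$ and
$\lieg$ with a dot. The curvature is $P$--equivariant,
$\ka_{bp}=p^{-1}\cdot\ka_b$, and horizontal. Thus
\begin{equation}\label{eq.kappa}
\tilde Y\ka=-Y\cdot\ka\quad\text{and}\quad \ka(Y,\,\cdot\,)=0
\qquad\text{for all } Y\in\liep .
\end{equation}
The geometry is \emph{flat} on an open set $U\subset M$ if $\ka=0$ over $U$.
Equivalently, $U$ is locally isomorphic to $G/P$.

\subsubsection{Infinitesimal automorphisms}

An \emph{infinitesimal automorphism} is a vector field $\eta$ on $M$ together
with a $P$--invariant lift $\tilde\eta$ to $B$ satisfying
$\mathcal L_{\tilde\eta}\om=0$. It need not be complete. We denote both local
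flows by $\ph^t$, and we put
$$
s=\om(\tilde\eta):B\to\lieg .
$$
The field $\tilde\eta$ commutes with every $\tilde Y$, and
$\tilde\eta\,\ka=0$. Each structure in section \ref{sec.app} has a canonical
Cartan geometry, to which its infinitesimal automorphisms lift
\cite[sec.~4.1.3, 4.1.8, 4.2]{CS}.

\subsection{Higher order fixed points and the main theorem}

Let $x_0=\pi(b_0)$. Then $\eta(x_0)=0$ exactly when $s(b_0)\in\liep$, and in
this case $s(b_0)$ is called the \emph{isotropy}. Following \cite{CM}, we
call $x_0$ a \emph{higher order fixed point} if $s(b_0)\in\liep_+$. The
$P$--orbit of $s(b_0)$ is its \emph{geometric type}. The \emph{strongly
fixed component} of $x_0$ consists of the points joined to $x_0$ by smooth
curves of higher order fixed points of the same type. If locally it reduces
to $x_0$, then $x_0$ is \emph{smoothly isolated}. The result we set out to
reprove is the following.

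\begin{target}[{\cite[thm.~3.1]{CM}}]
Let $\eta\neq0$ be an infinitesimal automorphism of an almost-Grassmannian
structure of type $(2,n)$, $n\ge2$, with a higher order fixed point $x_0$.
\begin{enumerate}
\item If the isotropy has rank two, $x_0$ is smoothly isolated. If it has
rank one, the strongly fixed component of $x_0$ contains an
$(n-1)$--dimensional submanifold.
\item If the isotropy has rank two or the structure is torsion--free, then
$x_0$ lies in the closure of an open set on which the structure is flat.
\end{enumerate}
\end{target}

By \cite[thm.~1.3]{MN}, the conclusion of (2) holds without either
hypothesis.

\subsection{Results}

In section \ref{sec.general} we prove theorem \ref{thm.main}: \emph{if a
nonzero infinitesimal automorphism has isotropy in $\lieg_k$ at $x_0$, then
the geometry is flat on an open set with $x_0$ in its closure.} The theorem
also determines all nearby zeros with isotropy in $\lieg_k$. The Cartan
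connection is not assumed normal or regular. Besides the background above,
the proof uses only uniqueness for linear differential equations, the
submersion theorem, and the basic theory of $\algsl_2$--triples.

For $k=1$ the hypothesis holds at every higher order fixed point. The theorem
quoted above, with the improvement of \cite{MN}, follows at once, for both
ranks together and for every type $(m,n)$; see theorem \ref{thm.grass}. The
quaternionic and contact theorems \cite[thm.~3.7, 3.9]{CM} are special cases
as well.

The CR theorem \cite[thm.~3.11]{CM} needs some further work, which is done in
section \ref{sec.cr} and is not used elsewhere. There we obtain flatness on
an open set for every geometric type, including null isotropy. As far as we
know, the null case is new for smooth structures, and so is theorem
\ref{thm.main} in its full generality.

Several ideas come from earlier work. The special curves, and the curves of
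fixed points given by the centralizer of the isotropy, are those of
\cite[prop.~2.5, 2.12]{CM}, which build on \cite{NO} and \cite{FM}.
Polynomial behavior of invariant sections along the special curves was found
in \cite[sec.~3.1]{MN} for completely reducible bundles. The same paper fills
an open set by letting these curves start at varying fixed points. Equation
\eqref{eq.ode} below is the usual prolonged Killing equation; see \cite{C}.
What we add is the exact formula for the full curvature in lemma
\ref{lem.curv}, and its use in proposition \ref{prop.flat}.

\section{General results}\label{sec.general}

Fix an infinitesimal automorphism $\eta$. The first lemma says that the flow
of $\tilde X$ moves a tangent vector as it does in the model, provided the
curvature does not interfere.

\begin{lemma}\label{lem.transport}
Let $X,Y\in\lieg$, and let $\ga(r)=\exp(b,rX)$ be defined on an open interval
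$I$ containing $0$.
\begin{enumerate}
\item If $\ka_{\ga(r)}(X,\Ad(e^{-rX})Y)=0$ for all $r\in I$, then
$$\om(D_b\psi^r_X(\tilde Y))=\Ad(e^{-rX})Y .$$
\item If $\Ad(e^{-rX})s(b)\in\BR X+\liep$ for all $r\in I$, then
$$s(\ga(r))=\Ad(e^{-rX})s(b).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\om(\tilde X)$ is constant,
$\mathcal L_{\tilde X}\om=i_{\tilde X}d\om=\ka(X,\om)-[X,\om]$. Hence
$y(r)=\om(D_b\psi^r_X(\tilde Y))$ solves the linear equation
\begin{equation}\label{eq.ode}
y'=\ka_{\ga(r)}(X,y)-[X,y],\qquad y(0)=Y .
\end{equation}
Under the hypothesis of (1), so does $\Ad(e^{-rX})Y$. For (2), take $Y=s(b)$.
Then $y(r)=s(\ga(r))$, because $\psi_X^r$ preserves $\tilde\eta$, and the
hypothesis of (1) holds by \eqref{eq.kappa}.
\end{proof}

We note two cases of (2). If $s(b)=0$, then $s=0$ near $b$. As $M$ is
connected, a nonzero $\eta$ therefore has nonzero isotropy. Next, if
$s(b)=Z\in\liep$, then
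\begin{equation}\label{eq.fixed}
s(\exp(b,Y))=Z\qquad\text{for all small } Y\in C_\lieg(Z).
\end{equation}

An \emph{$\algsl_2$--triple} $(Z,A,X)$ consists of nonzero elements of $\lieg$
with $[Z,X]=A$, $[A,Z]=2Z$, and $[A,X]=-2X$. Expanding the exponentials gives,
for $r\neq0$,
\begin{equation}\label{eq.sl2}
\Ad(e^{-rX})Z=Z+rA-r^2X=-r^2\Ad(e^{-Z/r})X .
\end{equation}

\begin{definition}
An $\algsl_2$--triple $(Z,A,X)$ is \emph{adapted} if $Z,A\in\liep$. It is
\emph{full} if it is adapted and $C_\lieg(X)+\liep=\lieg$.
\end{definition}

Here is the central computation.

\begin{lemma}\label{lem.curv}
Let $(Z,A,X)$ be an adapted triple, let $s(b)=Z$, and let
$\ga(r)=\exp(b,rX)$. Then, wherever $\ga$ is defined,
$$
s(\ga(r))=Z+rA-r^2X\qquad\text{and}\qquad \ka_{\ga(r)}=e^{-rX}\cdot\ka_b .
$$
In particular, $\ph^t(\pi\ga(r))=\pi\ga(r/(1+rt))$ for $rt\ge0$.
\end{lemma}

\begin{proof}
The formula for $s$ follows from \eqref{eq.sl2} and lemma
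\ref{lem.transport}(2). It says that
$\tilde\eta=\tilde Z+r\tilde A-r^2\ga'(r)$ at $\ga(r)$. Thus $\eta$ is
$-r^2\partial_r$ along $\pi\ga$, which gives the flow.

Put $f(r)=\ka_{\ga(r)}$. By \eqref{eq.kappa}, the identity $\tilde\eta\,\ka=0$
reads $r^2f'=-(Z+rA)\cdot f$. So $F(r)=e^{rX}\cdot f(r)$ satisfies
$$
r^2F'=-e^{rX}\cdot(Z+rA-r^2X)\cdot f=-Z\cdot F,
$$
where the last step uses \eqref{eq.sl2}. On each side of $r=0$, it follows
that $F(r)=e^{Z/r}\cdot F_\pm$ for a constant $F_\pm$. This is a polynomial
in $1/r$, since $Z$ acts nilpotently. It tends to $\ka_b$ as $r\to0$, so it
is constant and equal to $\ka_b$.
\end{proof}

\begin{proposition}\label{prop.flat}
Let $(Z,A,X)$ be a full triple, and let $s(b_0)=Z$. Then the geometry is flat
on a neighborhood of $\pi\exp(b_0,rX)$, for every $r\ne0$ for which this
point is defined.
\end{proposition}

\begin{proof}
\emph{Step 1: $\ka_b=0$ whenever $s(b)=Z$.} Put
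$$
V=\{Y\in\lieg:\ka_b(Y,\,\cdot\,)=0\},\qquad
\liek=\{Y\in\lieg:[Y,\lieg]\subset V\}.
$$
By the Jacobi identity, $\liek$ is a subalgebra. It suffices to show that
$\liek=\lieg$, for then $V\supset[\lieg,\lieg]=\lieg$.

By lemma \ref{lem.curv}, the form $e^{-rX}\cdot\ka_b$ is horizontal for all
small $r$. This means that $\Ad(e^{rX})\liep\subset V$, and differentiation
gives $[X,\liep]\subset V$. Fullness implies $[X,\liep]=[X,\lieg]$, so
$X\in\liek$. If $W\in C_\lieg(Z)\cap\liep$, conjugation by $e^{tW}$ produces
another full triple with the same $Z$. Hence
\begin{equation}\label{eq.k}
\Ad(e^{tW})X\in\liek\qquad\text{for all } t\in\BR,\ W\in C_\lieg(Z)\cap\liep .
\end{equation}
Taking $W=Z$ shows that $\liek$ contains the span $\lies$ of the triple.

Now let $W$ be a highest weight vector of a nontrivial irreducible
$\lies$--submodule of $\lieg$. It commutes with $Z$ and has positive
eigenvalue for $\ad(A)$. It lies in $\liep$, because $\lieg/\liep$ is a
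quotient of $C_\lieg(X)$, on which $\ad(A)$ has no positive eigenvalue. By
\eqref{eq.k}, $\liek$ contains $[W,X]\neq0$, and therefore the whole
submodule. Thus $\liek\supset[\lies,\lieg]$. The subalgebra generated by
$[\lies,\lieg]$ is normalized by $[\lies,\lieg]$ and by the centralizer of
$\lies$, which together span $\lieg$. It is therefore a nonzero ideal, and
$\liek=\lieg$.

\emph{Step 2: the curves fill an open set.} Fix $r\neq0$, and define
$$
\Phi(Y)=\pi\,\psi^r_X(\exp(b_0,Y))\qquad\text{for small } Y\in C_\lieg(Z).
$$
By \eqref{eq.fixed}, step 1, and lemma \ref{lem.curv}, $\ka$ vanishes along
the integral curve of $\tilde X$ through each $\exp(b_0,Y)$. So $\ka$ vanishes
over the image of $\Phi$, and lemma \ref{lem.transport}(1) applies along the
curve through $b_0$. Identifying $T_{\Phi(0)}M$ with $\lieg/\liep$ via $\om$
at $\exp(b_0,rX)$, we obtain
$$
D_0\Phi(Y)=\Ad(e^{-rX})Y \mod\liep .
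$$
Taking centralizers in \eqref{eq.sl2}, and using $e^{-Z/r}\in P$, gives
$$
\Ad(e^{-rX})C_\lieg(Z)+\liep=\Ad(e^{-Z/r})\bigl(C_\lieg(X)+\liep\bigr)=\lieg .
$$
Hence $\Phi$ is a submersion at $0$, and its image contains a neighborhood of
$\Phi(0)$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $(B\to M,\om)$ be any Cartan geometry of type $(\lieg,P)$, with $\lieg$
simple and $|k|$--graded. Let $\eta\ne0$ be an infinitesimal automorphism with
$Z=s(b_0)\in\lieg_k$, and put $x_0=\pi(b_0)$. In the normal coordinates
determined by $b_0$, the following hold.
\begin{enumerate}
\item There is $X\in\lieg_{-k}$ such that $(Z,[Z,X],X)$ is an
$\algsl_2$--triple. For any such $X$, the geometry is flat near $rX$ for all
small $r\neq0$. In particular, it is flat on an open set $U$ with
$x_0\in\overline U$.
\item Near $x_0$, the zeros of $\eta$ with isotropy in $\lieg_k$ are exactly
the points of the subspace $C=C_\lieg(Z)\cap\lieg_-$. They all have the
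geometric type of $x_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The element $Z$ is nonzero and nilpotent. By the Jacobson--Morozov
theorem, there is $X'\in\lieg$ with $[[Z,X'],Z]=2Z$ and $[[Z,X'],X']=-2X'$.
Comparing terms of lowest degree shows that the component $X\in\lieg_{-k}$ of
$X'$ satisfies the same equations. For any such $X$ we have
$[Z,X]\in\lieg_0$ and $[X,\lieg_-]=0$. So the triple is full, and proposition
\ref{prop.flat} applies.

(2) Consider $h(Y)=s(\exp(b_0,Y))\bmod\lieg_k$ for small $Y\in\lieg_-$. By
\eqref{eq.fixed}, the points of $C$ are zeros of $h$ with isotropy $Z$. By
\eqref{eq.ode}, $D_0h(Y)=[Z,Y]\bmod\lieg_k$. This map has kernel $C$, since
$[Z,Y]$ has no component of degree $k$. Compose $h$ with a linear projection
onto the image of $D_0h$. The result is a submersion at $0$, whose zero set
is locally a submanifold of dimension $\dim C$ containing $C$. Near $0$, this
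zero set, and hence that of $h$, is equal to $C$.
\end{proof}

\begin{remark}
In general, $U$ cannot be taken to contain $x_0$, by the smooth Lorentzian
example of Frances \cite[sec.~6]{F07}. Nor can $\lieg_k$ be replaced by
$\liep_+$, by the path geometry of Kruglikov and The
\cite[prop.~5.3.2]{KT17}.
\end{remark}

\section{Applications}\label{sec.app}

\subsection{Almost-Grassmannian structures}

For type $(m,n)$, the Lie algebra is $\lieg=\algsl(m+n,\BR)$, with the
$|1|$--grading given by blocks of sizes $m$ and $n$. Thus
$\lieg_1=L(\BR^n,\BR^m)$ and $\lieg_{-1}=L(\BR^m,\BR^n)$, with bracket
$[Z,Y]=(ZY,-YZ)\in\lieg_0$. The geometric type of $Z\in\lieg_1$ is its rank.

\begin{theorem}\label{thm.grass}
Let $\eta\neq0$ be an infinitesimal automorphism of an almost-Grassmannian
structure of type $(m,n)$, $m,n\geq2$. Suppose $x_0$ is a higher order fixed
point with isotropy of rank $\ell$.
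\begin{enumerate}
\item The higher order fixed points near $x_0$ form a submanifold of
dimension $(m-\ell)(n-\ell)$, and all have isotropy of rank $\ell$.
\item The structure is flat on an open set $U$ with $x_0\in\overline U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply theorem \ref{thm.main} with $k=1$. Here
$$
C=\{Y: ZY=0,\ YZ=0\}\cong L(\BR^m/\im Z,\ \ker Z).\qedhere
$$
\end{proof}

For $m=2$, the dimension in (1) is $0$ in rank two and $n-1$ in rank one.
This completes the proof of \cite[thm.~3.1]{CM} and of
\cite[thm.~1.3]{MN}.

\subsection{Almost quaternionic structures}

Now $\lieg=\algsl(n+1,\BH)$, with $\lieg_1=L_\BH(\BH^n,\BH)$ and
$\lieg_{-1}=L_\BH(\BH,\BH^n)$. The next statement is \cite[thm.~3.7]{CM},
written in matrices.

\begin{theorem}
Let $\eta\neq0$ be an infinitesimal automorphism of an almost quaternionic
structure, with isotropy $Z\in\lieg_1$ at $x_0$. Then $x_0$ is isolated among
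higher order fixed points. For small $Y\in\lieg_{-1}$, in normal coordinates:
\begin{enumerate}
\item If $ZY=0$, then $Y$ is a zero of $\eta$.
\item If $ZY=\lambda\,\mathrm{Id}$ with $0\neq\lambda\in\BR$, then
$\ph^t(Y)=Y/(1+\lambda t)$ for $\lambda t\geq0$, and the structure is flat
near $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $Z$ is onto, $YZ=0$ forces $Y=0$. So $C=0$ in theorem \ref{thm.main}(2).
We have $[[Z,Y],Y]=-2YZY$ and $[[Z,Y],Z]=2ZYZ$. The first bracket vanishes
exactly when $ZY=0$. In that case $\Ad(e^{-rY})Z=Z+r[Z,Y]\in\liep$, and lemma
\ref{lem.transport}(2) gives (1). The same formulas show that
$X\in\lieg_{-1}$ completes $Z$ to a triple exactly when $ZX=\mathrm{Id}$.
Thus (2) follows from lemma \ref{lem.curv} and proposition \ref{prop.flat},
with $X=Y/\lambda$ and $r=\lambda$.
\end{proof}

\subsection{Parabolic contact structures}

In this case $k=2$, the space $\lieg_{-2}$ is a line, and the bracket
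$\lieg_{-1}\times\lieg_{-1}\to\lieg_{-2}$ is nondegenerate. Viewed as a
cotangent vector, the isotropy annihilates the contact distribution exactly
when it lies in $\lieg_2$. We recover \cite[thm.~3.9]{CM}.

\begin{theorem}\label{thm.contact}
Let $\eta\neq0$ be an infinitesimal automorphism of a parabolic contact
structure, with isotropy $Z\in\lieg_2$ at $x_0$. Then $x_0$ is isolated among
zeros with isotropy in $\lieg_2$, and the structure is flat on an open set
$U$ with $x_0\in\overline U$.
\end{theorem}

\begin{proof}
By theorem \ref{thm.main}, we need only check that $C=0$. The line
$\lieg_{-2}$ is spanned by $X$, and $[Z,X]\neq0$. If $\beta$ is the Killing
form, then $\beta([Z,Y],Y')=\beta(Z,[Y,Y'])$ is nondegenerate on
$\lieg_{-1}$. So $\ad(Z)$ is injective on both components of $\lieg_-$.
\end{proof}

\subsection{Partially integrable almost CR structures}\label{sec.cr}

These are the parabolic contact structures for which
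$\lieg=\mathfrak{su}(p+1,q+1)$ and $\liep$ is the stabilizer of a null line
$\BC v$. Their canonical Cartan connection is \emph{regular}: $\ka$ takes
values in the sum of the eigenspaces of the grading element with positive
eigenvalue. Take the Hermitian form to be linear in its first argument, and
write
$$
(a\wedge b)(y)=\langle y,b\rangle a-\langle y,a\rangle b .
$$
Then $\liep_+=\{v\wedge u: u\perp v\}$, and $v\wedge u$ lies in $\lieg_2$
exactly when $u\in\BC v$. Otherwise it is called \emph{null} or
\emph{non--null}, according to whether $\langle u,u\rangle$ vanishes.

\begin{theorem}\label{thm.cr}
Let $\eta\neq0$ be an infinitesimal automorphism of a partially integrable
almost CR structure, with a higher order fixed point $x_0$. Then the
structure is flat on an open set $U$ with $x_0\in\overline U$. In particular,
the full curvature vanishes at $x_0$.
\end{theorem}

This contains \cite[thm.~3.11]{CM}. For null isotropy, that theorem gives
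vanishing of the harmonic torsion at $x_0$, and of the harmonic curvature at
$x_0$ if the structure is integrable.

By theorem \ref{thm.contact}, we may assume that $Z=s(b_0)=v\wedge u$ with
$u\notin\BC v$. Choose a null vector $v'$ with $\langle v,v'\rangle=1$ and
$v'\perp u$. The theorem follows from propositions \ref{prop.nonnull} and
\ref{prop.null}.

\subsubsection{Non--null isotropy}

The triple arising here is not full. We use instead the contraction argument
of \cite[cor.~2.14]{CM}, applied directly to $\ka$.

\begin{proposition}\label{prop.nonnull}
Theorem \ref{thm.cr} holds if $\langle u,u\rangle\neq0$.
\end{proposition}

\begin{proof}
We may take $E=v\wedge v'$ as the grading element. With
$X=-2\,v'\wedge u/\langle u,u\rangle$ and $A=2E$, the triple $(Z,A,X)$ is
adapted. Let $\ga(r)=\exp(b_0,rX)$, and fix a small $r>0$. For $t\ge0$ put
$$
r_t=\frac r{1+rt},\qquad \tau_t=\frac t{1+rt},\qquad a_t=e^{\log(1+rt)A}.
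$$
The path $p_t=a_te^{\tau_tZ}$ in $P$ satisfies $\dot p_tp_t^{-1}=Z+r_tA$, and
$\dot r_t=-r_t^2$. By lemma \ref{lem.curv}, $\ga(r_t)p_t$ is therefore an
integral curve of $\tilde\eta$. In other words,
$$
\ph^t\bigl(\ga(r)e^{-\tau_tZ}\bigr)a_t^{-1}=\ga(r_t).
$$

An inner product on $\lieg$ for which the grading is orthogonal defines,
via $\om$, a Riemannian metric on $B$. Choose $\epsilon>0$ so that the closed
$\epsilon$--neighborhood $K$ of $\ga([0,r])$ is compact. Let $c:[0,1]\to M$ be
a sufficiently short path starting at $\pi\ga(r)$. For each $\tau$ in the
compact interval $[0,1/r]$, it has a lift $c_\tau$ of length less than
$\epsilon$ that starts at $\ga(r)e^{-\tau Z}$ and satisfies
$\om(c_\tau')\in\lieg_-$. These lifts depend continuously on $\tau$.

As long as $\ph^t$ is defined along $c$, the path
$d_t=\ph^t(c_{\tau_t})a_t^{-1}$ starts at $\ga(r_t)$. It is no longer than
$c_{\tau_t}$, because $\Ad(a_t)$ contracts $\lieg_-$. So $d_t$ lies in $K$.
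Thus $\ph^t(c)$ stays in the compact set $\pi(K)$, and is defined for all
$t\geq0$. Moreover,
$$
a_t\cdot\ka_{c_{\tau_t}(1)}=\ka_{d_t(1)}
$$
is bounded as $t\to\infty$. By regularity, $a_t$ multiplies each homogeneous
component of $\ka$ by a positive power of $1+rt$. Since $\tau_t\to1/r$, we
conclude that $\ka$ vanishes at $c_{1/r}(1)$. The endpoints $c(1)$ fill a
neighborhood of $\pi\ga(r)$, and $r>0$ can be arbitrarily small.
\end{proof}

\subsubsection{Null isotropy}

In this case we find full triples at zeros of $\eta$ arbitrarily close to
$x_0$.

\begin{lemma}\label{lem.null}
If $X\in\lieg$ satisfies $X^2=0$ and $\langle Xv,v\rangle\neq0$, then
$C_\lieg(X)+\liep=\lieg$.
\end{lemma}

\begin{proof}
The orthogonal complement of $C_\lieg(X)+\liep$ for the Killing form is
$[X,\lieg]\cap\liep_+$. Let $W=v\wedge w$ belong to it. Since $X^2=0$, every
element of $[X,\lieg]$ anticommutes with $X$. So $y=Xv$ satisfies
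$Wy=-XWv=0$, that is, $\langle y,w\rangle v=\langle y,v\rangle w$. Hence
$w\in\BC v$, and $W$ is a multiple of $\langle\,\cdot\,,v\rangle v$. Now
$Wy=0$ forces $W=0$.
\end{proof}

\begin{proposition}\label{prop.null}
Theorem \ref{thm.cr} holds if $\langle u,u\rangle=0$.
\end{proposition}

\begin{proof}
The element $Y=v'\wedge iu$ of $\lieg$ satisfies $Yv=-iu$ and $Yu=0$. So
$Z_\rho=\Ad(e^{-\rho Y})Z=(v+i\rho u)\wedge u$ is given by
$$
Z_\rho(y)=\langle y,u\rangle(v+2i\rho u)-\langle y,v\rangle u .
$$
It annihilates $v$ and thus lies in $\liep$. By lemma \ref{lem.transport}(2),
$s(\exp(b_0,\rho Y))=Z_\rho$ for small $\rho$.

Let $L$ be the totally isotropic plane spanned by $v$ and $u$, and let $L'$
be a totally isotropic plane dual to it. Then $Z_\rho$ vanishes on $L^\perp$
and maps $L'$ isomorphically onto $L$. Let $X$ be the inverse of this
isomorphism on $L$, and zero on $L'^\perp$. Then $X^2=0$, and $X$ is
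skew--Hermitian because $Z_\rho$ is. The bracket $A=[Z_\rho,X]$ acts by $1$ on
$L$, by $-1$ on $L'$, and by $0$ on $(L+L')^\perp$. Hence $(Z_\rho,A,X)$ is an
adapted triple.

The equation $Z_\rho(Xv)=v$ gives $\langle Xv,u\rangle=1$ and
$\langle Xv,v\rangle=2i\rho$. For $\rho\neq0$, the triple is therefore full by
lemma \ref{lem.null}. By proposition \ref{prop.flat}, the point
$\pi\exp(b_0,\rho Y)$ lies in the closure of the largest flat open subset of
$M$. Letting $\rho\to0$ shows that $x_0$ does too.
\end{proof}

\begin{remark}
The element $Y$ above does not commute with $Z$. The commutant of a null
element in $\lieg_-$ is a real line, rather than the complex line stated in
lemma 3.14 of the arXiv version of \cite{CM}. This does not affect the
statement of \cite[thm.~3.11]{CM}.
\end{remark}

\end{document}
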